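\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SD}{\mathcal{SD}}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$.\\ Short proofs for subdivided diamonds and antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_n$ denote the Boolean lattice of dimension $n$. For a poset $P$, the poset Ramsey number $R(P,Q_n)$ is the least $N$ for which coloring $Q_N$ blue and red always creates a blue induced copy of $P$ or a red induced copy of $Q_n$.

Winter proved that $R(P,Q_n)\le n+(2+o(1))n/\log_2 n$ whenever $P$ is a fixed subdivided diamond. We give a short, self-contained proof with a single application of the pigeonhole principle. It also lowers the constant $2$ to $\log_2 3$. In addition, we give a short proof of Winter's theorem that $R(A_t,Q_n)=n+3$ for the antichain $A_t$ with $3\le t\le\log_2\log_2 n$.
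\end{abstract}

\section{Introduction}

\subsection{Basic setting and background}

A \textit{copy} of a poset $P$ in a poset $Q$ is the image of an \textit{embedding}, that is, of a map $\phi\colon P\to Q$ for which $\phi(X)\le\phi(Y)$ holds exactly when $X\le Y$. Thus all copies are induced. The elements of a poset are its \textit{vertices}. Ordering the power set of an $n$-element set by inclusion gives the \textit{Boolean lattice} $Q_n$. Following Axenovich and Walzer~\cite{AW}, let the \textit{poset Ramsey number} $R(P,Q)$ be the least $N$ such that, however the vertices of $Q_N$ are colored blue and red, some copy of $P$ is entirely blue or some copy of $Q$ is entirely red. All logarithms below have base $2$.

We are interested in $R(P,Q_n)$ for fixed $P$ and growing $n$. For the diamond $P=Q_2$, Gr\'osz, Methuku and Tompkins~\cite{GMT} proved the upper bound $n+(2+o(1))\frac{n}{\log n}$. The second term has the right order of magnitude: by a result of Axenovich and Winter~\cite{QnV}, $R(P,Q_n)\ge n+\frac{n}{15\log n}$ for large $n$ as soon as two incomparable vertices of $P$ have a common lower bound or a common upper bound.

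\subsection{Summary of known results}

The \textit{subdivided diamond} $\SD_{s,t}$ consists of a least vertex, a greatest vertex, and between them two chains on $s$ and $t$ vertices, with no vertex of one chain comparable to a vertex of the other. In particular, $\SD_{1,1}=Q_2$. Winter~\cite{W3} extended the bound for $Q_2$ to all fixed $s$ and $t$:
\begin{equation}\label{eq:winter}
R(\SD_{s,t},Q_n)\le n+\frac{(2+o(1))n}{\log n}.\tag{$\ast$}
\end{equation}
See also Theorem 1.5 of his thesis~\cite{Wthesis}. The proof in~\cite{W3}, which is the only one we are aware of, assigns a blue chain to each permutation of a $k$-element set and finds many of these chains with the same two ends. Two such chains need not contain $\SD_{t,t}$ if their permutations are close to each other. Most of the work therefore goes into bounding the number of permutations close to a given one, by an encoding based on colorings of interval graphs.

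In the same paper Winter showed that the \textit{antichain} $A_t$, which has $t$ vertices and no comparable pair, satisfies $R(A_t,Q_n)=n+3$ for $3\le t\le\log\log n$. He also found exact values for certain unions of at most three mutually incomparable chains. The proofs of the latter are already short and we do not revisit them.

\subsection{New results}

Our main contribution is a proof of \eqref{eq:winter} in which close permutations never arise. We use only permutations that preserve residues modulo $t$. Once the chains of two such permutations separate, they remain incomparable for $t$ steps, so any two chains with the same ends contain $\SD_{t,t}$. The resulting bound is explicit and slightly stronger than \eqref{eq:winter}, since $\log 3<1.585$.

\begin{theorem}\label{thm:SD}
Let $m,n,s,t\in\N$ with $s\le t$ and $(m!)^t>3^n$. Then $R(\SD_{s,t},Q_n)\le n+tm$. In particular, for fixed $s$ and $t$,
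$$R(\SD_{s,t},Q_n)\le n+\frac{(\log 3+o(1))n}{\log n}.$$
\end{theorem}

The plan of the proof is that of Gr\'osz, Methuku and Tompkins~\cite{GMT} for $Q_2$: take one chain per permutation, find two chains with the same ends, and look at the first position where their permutations differ. The family of residue-preserving permutations is known from coding theory, where it serves as a code of minimum Chebyshev distance $t$; see Kl{\o}ve, Lin, Tsai and Tzeng~\cite{KLTT} and Tamo and Schwartz~\cite{TS}. The new step is to combine the two.

We also reprove the antichain result, in the full range obtained in~\cite{W3}.

\begin{theorem}[Winter~\cite{W3}]\label{thm:antichain}
Let $t\ge3$ and $n\ge 2^{2^{t-2}}-2$. Then $R(A_t,Q_n)=n+3$. In particular, this holds for $3\le t\le\log\log n$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and proves the one lemma that we need. Theorem~\ref{thm:SD} is proved in Section~\ref{sec:SD} and Theorem~\ref{thm:antichain}, independently, in Section~\ref{sec:antichain}. Section~\ref{sec:summary} compares the arguments with the earlier ones and ends with open problems.

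\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and a classic result}

We write $[k]=\{1,\dots,k\}$, with $[0]=\varnothing$, and $\QQ(\cX)$ for the Boolean lattice of all subsets of a set $\cX$. For a permutation $\pi$ of $[k]$ and $0\le i\le k$, let $\pi[i]=\{\pi(j): j\in[i]\}$.

The only result used without proof is the following, and it is needed only for Theorem~\ref{thm:antichain}.

\begin{theorem}[Dilworth~\cite{Dil}]\label{thm:dilworth}
A finite poset without a copy of $A_t$ is a union of at most $t-1$ chains.
\end{theorem}

\subsection{Red Boolean lattice versus blue chain}

The next lemma is implicit in~\cite{GMT} and explicit in~\cite{QnV,W3}. Those papers construct the function $\ell$ below recursively. We define it directly as the length of a longest chain, as in the usual proof of Mirsky's theorem~\cite{Mirsky}, so that no induction is needed.

\begin{lemma}[Chain Lemma, \cite{GMT}]\label{lem:chain}
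Let $\cX$ be an $n$-element set disjoint from $[k]$, and let $\QQ(\cX\cup[k])$ be colored blue and red with no red copy of $Q_n$. Then for every permutation $\pi$ of $[k]$ there are sets $X_0\subseteq\dots\subseteq X_k\subseteq\cX$ such that $X_i\cup\pi[i]$ is blue for all $0\le i\le k$.
\end{lemma}

\begin{proof}
Assume that the statement fails for $\pi$. For $X\subseteq\cX$, let $\ell(X)$ be the greatest length $\ell$ of a possibly empty sequence $X_0\subseteq\dots\subseteq X_{\ell-1}$ of subsets of $X$ such that every $X_i\cup\pi[i]$ is blue. By assumption $\ell(X)\le k$, so we may define
$$\phi(X)=X\cup\pi[\ell(X)].$$
This vertex is red, since otherwise $X$ could be appended to a longest sequence. If $X\subseteq X'$, then $\ell(X)\le\ell(X')$ and hence $\phi(X)\subseteq\phi(X')$. Conversely, $\phi(X)\subseteq\phi(X')$ gives $X\subseteq X'$ after intersecting with $\cX$. So the image of $\phi$ is a red copy of $Q_n$, a contradiction.
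\end{proof}

\section{Upper bound on $R(\SD_{s,t},Q_n)$}\label{sec:SD}

\begin{proof}[Proof of Theorem~\ref{thm:SD}]
Let $k=tm$, let $\cX$ be an $n$-element set disjoint from $[k]$, and color $\QQ(\cX\cup[k])$ with no red copy of $Q_n$. As $\SD_{t,t}$ contains a copy of $\SD_{s,t}$, it is enough to find a blue copy of $\SD_{t,t}$.

Consider the permutations $\pi$ of $[k]$ with
$$\pi(i)\equiv i\pmod t\qquad\text{for all }i\in[k].$$
Each of the $t$ residue classes is permuted freely, so there are $(m!)^t$ of them. For each such $\pi$, fix a blue chain $Z^\pi_0\subsetneq\dots\subsetneq Z^\pi_k$ with $Z^\pi_i=X^\pi_i\cup\pi[i]$, as given by Lemma~\ref{lem:chain}. The two ends of this chain are determined by the nested pair $X^\pi_0\subseteq X^\pi_k$ of subsets of $\cX$. There are only $3^n<(m!)^t$ nested pairs, so two distinct permutations $\sigma$ and $\tau$ of our family satisfy
$$Z^\sigma_0=Z^\tau_0\qquad\text{and}\qquad Z^\sigma_k=Z^\tau_k.$$

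Let $i$ be the first position with $\sigma(i)\ne\tau(i)$. Then $\sigma(i)=\tau(j)$ for some $j>i$. Since $j\equiv\tau(j)=\sigma(i)\equiv i\pmod t$, we have $i+t\le j\le k$. Hence the $t$ indices in $I=\{i,\dots,i+t-1\}$ lie strictly between $0$ and $k$, and for all $p,q\in I$,
$$\sigma(i)\in Z^\sigma_p\setminus Z^\tau_q\qquad\text{and, by symmetry,}\qquad\tau(i)\in Z^\tau_q\setminus Z^\sigma_p.$$
Thus no vertex of the chain $\{Z^\sigma_p:p\in I\}$ is comparable to a vertex of the chain $\{Z^\tau_q:q\in I\}$. Together with the common ends $Z^\sigma_0$ and $Z^\sigma_k$, these chains form a blue copy of $\SD_{t,t}$.

For the asymptotic bound, fix any $c>\log3$ and take $m=\big\lceil\frac{cn}{t\log n}\big\rceil$. From $m!\ge(m/e)^m$ we get
$$\log\big((m!)^t\big)\ge tm\log(m/e)=(c+o(1))n>n\log 3$$
for large $n$. Therefore $R(\SD_{s,t},Q_n)\le n+tm\le n+\frac{cn}{\log n}+t$, and $c$ can be chosen arbitrarily close to $\log 3$.
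\end{proof}

The last computation uses only $\log t=o(\log n)$, so the asymptotic bound remains true for $s\le t=n^{o(1)}$.

\section{Bounds on $R(A_t,Q_n)$}\label{sec:antichain}

We keep two ingredients from~\cite{W3}: the coloring for the lower bound and, for the upper bound, the reduction to finding an element that lies between two others in several linear orderings. We find that element by the standard argument bounding the chromatic number of the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}.

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
We begin with the lower bound. In $\QQ([n+2])$, let the sets $[i]$ and $[n+2]\setminus[i]$, $0\le i\le n+2$, be blue and all other sets red. The blue vertices lie on two chains, so they contain no copy of $A_t$. Assume that there is a red copy of $Q_n$. Since $\varnothing$ and $[n+2]$ are blue, its least vertex contains some element $a$ and its greatest vertex misses some element $b$. Then all of its $2^n$ vertices contain $a$ and miss $b$. There are only $2^n$ such sets, so all of them are red. But one of them is blue, namely $[a]$ if $a<b$ and $[n+2]\setminus[a-1]$ if $a>b$. This contradiction shows that $R(A_t,Q_n)\ge n+3$.

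\medskip
Now color $\QQ([n+3])$ with no blue copy of $A_t$. Cover the blue vertices by $t-1$ chains using Theorem~\ref{thm:dilworth}, and extend each of these to a maximal chain. This gives linear orderings $<_1,\dots,<_{t-1}$ of $[n+3]$ such that every blue vertex is an initial segment of one of them. Define
$$S(x,y)=\big\{i\in\{2,\dots,t-1\}: x<_i y\big\}\qquad\text{and}\qquad\cF(y)=\{S(x,y): x<_1y\}.$$
The family $\cF(y)$ takes at most $2^{2^{t-2}}<n+3$ values, so $\cF(y)=\cF(z)$ for some $y<_1z$. Then $S(y,z)\in\cF(z)=\cF(y)$, that is, $S(y,z)=S(x,y)$ for some $x<_1y$. This means that $y$ lies between $x$ and $z$ in all $t-1$ orderings, so every blue vertex containing $x$ and $z$ also contains $y$. Hence the sets that contain $x$ and $z$ and miss $y$ are all red, and they form a copy of $Q_n$.
\end{proof}

\section{Summary of approaches}\label{sec:summary}

\subsection{Proof techniques}

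Passing from all $k!$ permutations to the residue-preserving ones loses a factor of at most $t^k=2^{o(n)}$, which does not affect the leading constant. In return, a single pair of chains with equal ends suffices. This removes from the proof of \eqref{eq:winter} in~\cite{W3} the notions of $t$-close orderings and $r$-proper permutations, the case distinction, and the two-stage enumeration of $r$-proper permutations, including its use of the perfection of interval graphs. The improvement from $2$ to $\log3$ is a separate matter. It comes only from noting that the two ends of a chain are nested, and it could equally be inserted into the proofs in~\cite{GMT,W3}.

For antichains, the proof in~\cite{W3} uses, besides Dilworth's theorem, an iteration of the Erd\H{o}s--Szekeres theorem, the Chain Lemma, and a structure theorem for embeddings of Boolean lattices from~\cite{AW}. The proof in Section~\ref{sec:antichain} needs none of these three.

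\subsection{Open problems}

For fixed $s$ and $t$ and large $n$, the lower bound of~\cite{QnV} and Theorem~\ref{thm:SD} give
$$\frac1{15}\le\big(R(\SD_{s,t},Q_n)-n\big)\frac{\log n}{n}\le\log3+o(1).$$
We do not know whether the middle expression converges, even for $Q_2$, or whether its limit would depend on $s$ and $t$. Our argument also leaves open the conjecture of Axenovich and Winter~\cite{QnV} that $R(P,Q_n)=n+o(n)$ for each fixed poset $P$.

\begin{thebibliography}{99}

\bibitem{AW} M.~Axenovich and S.~Walzer, Boolean lattices: Ramsey properties and embeddings, \textit{Order} 34 (2017), 287--298.

\bibitem{QnV} M.~Axenovich and C.~Winter, Poset Ramsey numbers: large Boolean lattice versus a fixed poset, \textit{Combin. Probab. Comput.} 32 (2023), 638--653.

\bibitem{Dil} R.~P.~Dilworth, A decomposition theorem for partially ordered sets, \textit{Ann. of Math.} 51 (1950), 161--166.

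\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, On chromatic number of infinite graphs, in: \textit{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 83--98.

\bibitem{GMT} D.~Gr\'osz, A.~Methuku and C.~Tompkins, Ramsey numbers of Boolean lattices, \textit{Bull. Lond. Math. Soc.} 55 (2023), 914--932. arXiv:2104.02002.

\bibitem{KLTT} T.~Kl{\o}ve, T.-T.~Lin, S.-C.~Tsai and W.-G.~Tzeng, Permutation arrays under the Chebyshev distance, \textit{IEEE Trans. Inform. Theory} 56 (2010), 2611--2617. arXiv:0907.2682.

\bibitem{Mirsky} L.~Mirsky, A dual of Dilworth's decomposition theorem, \textit{Amer. Math. Monthly} 78 (1971), 876--877.

\bibitem{TS} I.~Tamo and M.~Schwartz, Correcting limited-magnitude errors in the rank-modulation scheme, \textit{IEEE Trans. Inform. Theory} 56 (2010), 2551--2560.

\bibitem{W3} C.~Winter, Poset Ramsey number $R(P,Q_n)$. III. Chain compositions and antichains, \textit{Discrete Math.} 347 (2024), 114031. arXiv:2303.04462.

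\bibitem{Wthesis} C.~Winter, \textit{Ramsey numbers for partially ordered sets}, PhD thesis, Karlsruhe Institute of Technology, 2024. arXiv:2409.08819.

\end{thebibliography}

\end{document}
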